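# The Sphere–Torus Phase Boundary for Orientationally Ordered Vesicles of Unrestricted Shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ginzburg–Landau free energy of a fluid vesicle with $n$-atic order is minimized over all shapes and all order-parameter fields, without the lowest Landau level approximation. In the ordered regime, tori replace spheres at a Gaussian curvature modulus which depends logarithmically on vesicle size. The coefficient of the logarithm is found exactly, for every $n$ and every ratio of orientational stiffness to bending rigidity, and the remainder is bounded independently of size. The proof rests on a sharp lower bound for the energy of a deformable sphere. Two features of Evans's phase diagrams for this model are also corrected. The closed regions of spherical vesicles do not exist. Moreover, for every $n$, a non-axisymmetric torus with a small but finite handle orders at a higher temperature than the round sphere.

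## I. Introduction

A fluid membrane may carry orientational order in its tangent plane, such as tilt ($n=1$), nematic ($n=2$) or hexatic ($n=6$) order. On a vesicle of spherical topology this order must have defects, whose indices add up to two. A torus needs none, but costs more bending energy. The preferred topology therefore depends on how cheaply a sphere can accommodate its defects. This is difficult to decide, because the membrane changes shape in response to them [1].

Lubensky and Prost [2] studied the competition by comparing trial shapes. Evans [3] calculated phase diagrams for the full Ginzburg–Landau model, subject to three restrictions. The shapes were round spheres, circular tori and their conformal images. The field was confined to the lowest Landau level. Non-axisymmetric tori, for which the numerical minimization was inconclusive, were assigned to regions of the diagrams by an ansatz.

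Further work has treated defects on rigid tori [4] and the faceting of very soft vesicles [5]. An isolated defect can buckle into a cone, whose energy has been calculated for assumed conical profiles [6,7]. On the rigorous side, Ignat and Jerrard [8] obtained the asymptotic vortex energy, including its finite part, on a *fixed* closed surface. Ansatz-free bounds also exist for cones and defects in solid sheets [9,10], where a reference metric is prescribed. On a fluid vesicle the metric is itself unknown, as are the number and positions of the defects. To my knowledge, no sharp lower bound has been given in that case. Without one, it cannot be shown that a torus is better than *every* sphere.

Such a bound is derived here. For a vesicle of area $4\pi R^2$ and coherence length $\xi\le R$, it gives the phase boundary

$$
\frac{\kappa_G}{\kappa}=\pi-2-\frac{\Lambda_n(k)}{4\pi}\ln\frac R\xi+O(k). \tag{1.1}
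$$

Here $k$ is the ratio of orientational stiffness to bending rigidity, and $\Lambda_n$ is the elementary function in Eq. (5.3). The error is uniform in $R/\xi$ on any bounded range of $k$. None of the three restrictions of Ref. [3] is used.

Sections II–IV set out the model and the geometrical facts required. Spheres are treated in section V. Tori are treated in section VI, including the non-axisymmetric eigenvalue problem left unresolved in Ref. [3]. The consequences for the phase diagrams are collected in section VII, and their scope is stated in section VIII.

## II. Notation

The membrane $\Sigma$ is a smooth, closed, connected surface of genus $G$, embedded in $\mathbb R^3$. Its unit normal is $\mathbf N$, its total curvature (the sum of the principal curvatures) is $H$, and its Gaussian curvature is $K$. Thus $|\nabla\mathbf N|^2=H^2-2K$. Integrals are taken with respect to area or arc length unless otherwise shown, and $x_+=\max(x,0)$.

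The order parameter is $\psi=|\psi|e^{in\Theta}$, where $n$ is any positive integer and $\Theta$ is measured from a local frame with spin connection $A_a$. The covariant derivative is $D_a=\partial_a-inA_a$. Away from the zeros of $\psi$, the one-form $\omega=d\Theta-A$ is independent of the frame, and

$$
|D\psi|^2=|\nabla|\psi||^2+n^2|\psi|^2|\omega|^2 . \tag{2.1}
$$

Let a loop $\Gamma$, on which $\psi\neq0$, bound a disc $\mathcal D\subset\Sigma$. Two numbers are attached to it. One is the total index $q\in\frac1n\mathbb Z$ of the defects in $\mathcal D$. The other is its geodesic turning $c$. By the Gauss–Bonnet theorem and the definition of the index,

$$
c\equiv\frac1{2\pi}\oint_\Gamma k_g=1-\frac1{2\pi}\int_{\mathcal D}K,\qquad \oint_\Gamma\omega=2\pi(c-1+q). \tag{2.2}
$$

## III. The Model

The free energy is that of Ref. [3],

$$
F/T=\int\left(r|\psi|^2+\tfrac12u|\psi|^4+C|D\psi|^2+\tfrac12\kappa H^2+\kappa_GK\right), \tag{3.1}
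$$

with $u,C,\kappa>0$. The area $\mathcal A=4\pi R^2$ is fixed and the volume is free. Define

$$
\tau=-\frac{\mathcal Ar}{4\pi C},\qquad y=\frac{C^2}{\mathcal Au\kappa},\qquad\bar\kappa=\frac{\kappa_G}{\kappa}.
$$

The axes of Evans's diagrams are $-4\pi\tau$ and $y$. Measure lengths in units of $R$, so that the area is $4\pi$, and measure $|\psi|^2$ in units of $C/uR^2$. Then

$$
\frac F{\kappa T}=\mathcal E+4\pi(1-G)\bar\kappa-8\pi^2y\tau^2,
$$

$$
\mathcal E=B+4\pi y\int\left(|D\psi|^2+\tfrac12(|\psi|^2-\tau)^2\right),\qquad B=\tfrac12\int H^2 . \tag{3.2}
$$

Let $E_G$ be the infimum of $\mathcal E$ over all surfaces of genus $G$ and area $4\pi$, and all smooth fields. Tori are favoured over spheres exactly when $\bar\kappa$ exceeds

$$
\bar\kappa_c=\frac{E_1-E_0}{4\pi}. \tag{3.3}
$$

For $r<0$ we have $\tau=(R/\xi)^2$, with $\xi^2=C/|r|$. Setting $\psi=\sqrt\tau\,v$ gives

$$
\mathcal E=B+\frac k{2n^2}\int\left(|Dv|^2+\frac\tau2(1-|v|^2)^2\right),\qquad k=8\pi n^2y\tau=\frac{2n^2C|r|}{u\kappa}. \tag{3.4}
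$$

The ratio $k$, often written $K_A/\kappa$, does not depend on the size of the vesicle.

## IV. The Curvature Energy Terms

For genus zero, the Gauss–Bonnet theorem gives

$$
B=4\pi+\tfrac12\int|\nabla\mathbf N|^2 . \tag{4.1}
$$

Also, $B-8\pi$ is the integral of the squared traceless curvature tensor, so $B\ge8\pi$. Two deeper results will be quoted.

* **Marques and Neves [11].** If $G\ge1$, then $B\ge4\pi^2$. Equality holds for the Clifford torus and its conformal images.
* **De Lellis and Müller [12].** If $G=0$, the area is $4\pi$, and $B-8\pi$ is below a universal threshold, then the metric can be written as $e^{2\sigma}$ times that of the unit sphere, with $\max|\sigma|\le\text{const}\cdot\sqrt{B-8\pi}$.

We also need the bending forced on a membrane along a loop:

$$
\oint_\Gamma|\nabla\mathbf N|\ \ge\ 2\pi\sqrt{(1-c^2)_+}\,. \tag{4.2}
$$

This is the spherical isoperimetric inequality for a curve which may cross itself [13]. Olbermann [9] used inequalities of this kind for solid sheets.

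To derive it, let $\nu$ be the signed number of times that $\mathbf N|_{\mathcal D}$ covers a point of the unit sphere. Then $\int\nu=\int_{\mathcal D}K\equiv a$, and the total variation of $\nu$ is at most the length of $\mathbf N(\Gamma)$. That variation is the sum of the perimeters of the sets $\{\nu\ge j\}$, $j\in\mathbb Z$.

A subset of the unit sphere with area $x$ has perimeter at least $I(x)=\sqrt{x(4\pi-x)}$. The $4\pi$-periodic extension of $I$ is even, continuous and subadditive. Since

$$
a=\sum_{j\ge1}|\{\nu\ge j\}|-\sum_{j\le0}|\{\nu<j\}|,
$$

the length of $\mathbf N(\Gamma)$ is at least $I(a)$. Substituting $a=2\pi(1-c)$ gives Eq. (4.2).

## V. The Energy of a Deformable Sphere

In this section $G=0$ and $\tau>0$.

### A. Conical Defects

Consider a circular cone on which the circle at slant distance $x$ has length $2\pi cx$, with $0<c\le1$. Place a symmetric defect of index $q$ at its tip, with $|v|=1$. Then $H^2=(1-c^2)/(cx)^2$ and $|\omega|=|c-1+q|/(cx)$. The energy per unit of $\ln x$ is therefore $\pi M(c,q)/c$, where

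$$
M(c,q)=(1-c^2)_++k(c-1+q)^2 . \tag{5.1}
$$

For $2n$ elementary defects, each on its optimal cone, the coefficient is

$$
\Lambda=\Lambda_n(k)=2\pi n\min_{0<c\le1}\frac{M(c,1/n)}{c}. \tag{5.2}
$$

Put $b=1-1/n$ and $k_n=2n^2/(2n-1)$. The minimum lies at $c=1$ if $k\le k_n$, and at $c^2=(1+kb^2)/(k-1)$ otherwise. Hence

$$
\Lambda_n(k)=\begin{cases}2\pi k/n,&k\le k_n,\\[4pt] 4\pi n\left[\sqrt{(k-1)(1+kb^2)}-kb\right],&k\ge k_n.\end{cases} \tag{5.3}
$$

In all cases $\Lambda\le2\pi k/n$. For one hexatic defect, this is the known cone calculation [6,7].

These cones give an upper bound on $E_0$. Attach $2n$ spikes of fixed size to a sphere, each ending in the optimal cone. Choose a unit field which has the symmetric form near each tip and is smooth elsewhere. This is possible because the indices add up to two. Within a distance of order $\tau^{-1/2}$ of each tip, round off the surface and take $v$ to zero. Finally, rescale the area to $4\pi$.

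The cones contribute $\Lambda\ln\sqrt\tau+O(1)$, and the cores and the remaining surface contribute $O(1)$. For $k\le k_n$, use the round sphere without spikes, so that $B=8\pi$ and every other term is proportional to $k$. For $\tau$ of order one, $v=0$ on the round sphere suffices. Thus

$$
E_0\le8\pi+\tfrac12\Lambda\ln\tau+O(k)\qquad(\tau\ge1,\ 0<k\le k_{\max}), \tag{5.4}
$$

where $k_{\max}$ is arbitrary and the implied constant depends only on $n$ and $k_{\max}$.

The rest of this section shows that no other configuration improves on Eq. (5.4), whatever necks, folds or additional defects it contains.

### B. The Energy on a Loop

Let $W=\frac12(|\nabla\mathbf N|^2+k|\omega|^2)$. For a loop of length $L$, Eqs. (2.2) and (4.2) and the Cauchy–Schwarz inequality give

$$
\oint_\Gamma W\ge\frac{2\pi^2}{L}M(c,q). \tag{5.5}
$$

Set $c_0=1/(8+\Lambda)$. Then

$$
2\pi M(c,q)\ge\Lambda\,q\max(c,c_0)\qquad\text{for all }q\in\tfrac1n\mathbb Z,\ c\ge-c_0 . \tag{5.6}
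$$

This is trivial for $q\le0$. For $q=d/n$ with $d\ge1$, there are three cases.

* **$c_0\le c\le1$.** The function $\Phi=M/c=c^{-1}-c+k(c-1+q)^2/c$ is jointly convex in $(c,q)$ for $0<c\le1$, and $\Phi(1,0)=0$. Therefore
$$\Phi(c,d/n)\ge d\,\Phi\big(1-(1-c)/d,\,1/n\big)\ge d\Lambda/(2\pi n).$$
* **$c\ge1$.** Here $(c-1+q)^2\ge q^2+2q(c-1)\ge qc/n$, and $2\pi k/n\ge\Lambda$.
* **$|c|\le c_0$.** If $q\le2$, then $2\pi M\ge2\pi(1-c_0^2)>2>\Lambda qc_0$. If $q>2$, then $c-1+q\ge q/4$, so $2\pi M\ge2\pi kq/8\ge\Lambda qc_0$.

### C. The Energy Outside the Cores

On a fixed surface, loop estimates are summed by growing and merging discs around the vortices, as in the method of Sandier and Jerrard [14]. That method needs control of the geometry of small discs, which is unavailable here. It is replaced by an auxiliary minimization.

Let $s\in(0,1)$ be a regular value of $|v|$, and let $\Omega_s=\{|v|\le s\}$, with perimeter $L(s)$ and area $S(s)$. Since $v$ must vanish somewhere, $S(s)>0$. It will be shown that, *on any surface of genus zero and area $4\pi$,*

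$$
\int_{\Sigma\setminus\Omega_s}W\ \ge\ -\Lambda\ln\ell(s),\qquad \ell(s)=\max\left\{\frac{L(s)}{2\pi\sqrt{c_0}},\ \sqrt{\frac{S(s)}\pi}\right\}. \tag{5.7}
$$

Fix $0<\Lambda'<\Lambda$ and put $\gamma=\sqrt{4\pi c_0}$. For a set $\Omega\supset\Omega_s$ of finite perimeter $L$ and area $S$, define

$$
\rho(\Omega)=\max\left\{L,\ \tfrac12\big(L+\gamma\sqrt S\big)\right\},\qquad J(\Omega)=\Lambda'\ln\rho(\Omega)-\int_{\Omega\setminus\Omega_s}W . \tag{5.8}
$$

The aim is to show that $J$ is minimized by the whole surface.

*Existence and regularity.* The density $W$ is continuous on $\{|v|\ge s\}$, and $\rho$ is bounded away from zero. Compactness and lower semicontinuity for sets of finite perimeter [15] therefore give a minimizer $\Omega$.

Now $\rho$ increases with $L$ at a rate of at least $\frac12$, and is Lipschitz in $S$ for $S\ge S(s)$. So minimality implies

$$
\operatorname{Per}\Omega\le\operatorname{Per}\Omega'+m\,|\Omega\triangle\Omega'| \tag{5.9}
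$$

for all $\Omega'\supset\Omega_s$, with some finite $m$.

The condition $\Omega'\supset\Omega_s$ can be dropped at the price of increasing $m$. To see this, apply Eq. (5.9) to $\Omega'\cup\Omega_s$ and use

$$
\operatorname{Per}(\Omega'\cup\Omega_s)-\operatorname{Per}\Omega'\le\operatorname{Per}\Omega_s-\operatorname{Per}(\Omega'\cap\Omega_s)\le\text{const}\cdot|\Omega_s\setminus\Omega'| .
$$

The last step is the divergence theorem, applied to a smooth field of length at most one which extends the normal of $\partial\Omega_s$.

In two dimensions, a set satisfying Eq. (5.9) for all $\Omega'$ has a $C^1$ boundary. This is the regularity theorem for almost-minimal boundaries [15], applied in isothermal coordinates. The first variation of Eq. (5.9) then gives $|k_g|\le m$. Thus $\partial\Omega$ consists of finitely many disjoint simple loops of class $C^{1,1}$. The constant $m$ depends on the configuration, but plays no further part.

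*First variation.* Suppose that $\Omega\neq\Sigma$, and let $P$ be a component of its complement. Because $\Sigma$ is a topological sphere, $\Sigma\setminus P$ is a union of disjoint discs. Their boundaries $\Gamma_j$ ($j\ge1$) have lengths $L_j$, turnings $c_j$ and enclosed indices $q_j$. The field has no zeros in $\overline P$, so

$$
\sum_jq_j=2,\qquad\sum_jL_j\le L. \tag{5.10}
$$

Move one loop $\Gamma_j$ into $P$ at unit normal speed. This enlarges $\Omega$, so it is admissible. Initially $\dot L=2\pi c_j$ and $\dot S=L_j$.

The second entry in $\rho$ is active only if $L\le\gamma\sqrt S$. In that case the rate of change of $\gamma\sqrt S$ is $\gamma L_j/(2\sqrt S)\le\gamma^2/2=2\pi c_0$. Hence the one-sided derivative of $\rho$ obeys

$$
\dot\rho\le2\pi\max\left\{c_j,\tfrac12(c_j+c_0)\right\}\le2\pi\max(c_j,c_0). \tag{5.11}
$$

Minimality and Eq. (5.5) require

$$
\Lambda'\frac{\dot\rho}\rho\ \ge\ \oint_{\Gamma_j}W\ \ge\ \frac{2\pi^2}{L_j}M(c_j,q_j). \tag{5.12}
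$$

In particular $\dot\rho\ge0$. The first inequality in Eq. (5.11) then forces $c_j\ge-c_0$, so Eq. (5.6) applies. Combining Eqs. (5.6), (5.11) and (5.12) with $\rho\ge L$ gives

$$
\Lambda'\,\frac{L_j}L\ \ge\ \frac{\Lambda q_j}2 .
$$

Summing over $j$ and using Eq. (5.10) yields $\Lambda'\ge\Lambda$, a contradiction.

The minimizer is therefore $\Sigma$, and so $J(\Sigma)\le J(\Omega_s)$. Since $\rho(\Sigma)=2\pi\sqrt{c_0}$ and $\rho(\Omega_s)\le\rho(\Sigma)\,\ell(s)$, letting $\Lambda'\to\Lambda$ proves Eq. (5.7).

### D. The $\psi^4$ Term

The size of the cores is controlled by integrating over the levels of $|v|$, a device due to Sandier [14]. At each point, $\int_0^1 2s\,\mathbf 1_{|v|>s}\,ds=\min(|v|^2,1)$. So Eqs. (2.1), (3.4) and (4.1) give

$$
\mathcal E\ge4\pi+\int_0^12s\,ds\int_{\Sigma\setminus\Omega_s}W+U,\qquad U=\frac k{2n^2}\int\left(|\nabla|v||^2+\frac\tau2(1-|v|^2)^2\right). \tag{5.13}
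$$

Split the potential term in $U$ into two halves. One half, together with the gradient term, is at least $\sqrt\tau\,|1-|v|^2|\,|\nabla|v||$, to which the coarea formula applies. For the other half, use $\int(1-|v|^2)^2\ge\int_0^14s(1-s^2)S(s)\,ds$. The result is

$$
U\ge\frac k{2n^2}\int_0^1(1-s^2)\left[\sqrt\tau\,L(s)+\tau sS(s)\right]ds .
$$

Let $t=\sqrt\tau\,\ell(s)$. Either $\sqrt\tau L=2\pi\sqrt{c_0}\,t$ or $\tau S=\pi t^2$. Since $2\sqrt{c_0}<1$, the square bracket is at least $2\pi\sqrt{c_0}\,s\,(t-1)_+$ in both cases. Also $k/2n^2\ge\Lambda/4\pi n$.

Almost every $s$ is a regular value, so Eq. (5.7) may be inserted in Eq. (5.13):

$$
\mathcal E\ge4\pi+\Lambda\int_0^12s\left[\ln\sqrt\tau-\ln t+\beta(t-1)_+\right]ds,\qquad\beta=\frac{\sqrt{c_0}}{4n}(1-s^2).
$$

For $0<\beta\le1$ and any $t>0$, we have $-\ln t+\beta(t-1)\ge\ln\beta$. Using $\int_0^12s\ln(1-s^2)\,ds=-1$ and $16e^2<120$, we obtain

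$$
\boxed{\,E_0\ \ge\ 4\pi+\frac\Lambda2\ln\frac{\tau}{120\,n^2(8+\Lambda)}\,}\qquad\text{for all }k,\tau>0 . \tag{5.14}
$$

For stiff membranes the constant can be improved. At fixed $\tau$, Eq. (3.4) is affine in $k$. So for $k\le k_n$,

$$
\mathcal E(k)=(1-k/k_n)\,B+(k/k_n)\,\mathcal E(k_n).
$$

Apply $B\ge8\pi$ to the first term and Eq. (5.14) to the second, noting that $(k/k_n)\Lambda_n(k_n)=\Lambda_n(k)$. For $k_n\le k\le k_{\max}$, use Eq. (5.14) directly. In both ranges the lower bound matches Eq. (5.4), and therefore

$$
E_0=8\pi+\tfrac12\Lambda_n(k)\ln\tau+O(k)\qquad(\tau\ge1,\ 0<k\le k_{\max}). \tag{5.15}
$$

### E. Near the Ordering Transition

A different estimate is useful when $\tau$ is close to $n$. Let $\lambda_0$ be the lowest eigenvalue of $-D^aD_a$ on a surface of area $4\pi$. On the round sphere, $\lambda_0=n$ [3].

Take a nearly round surface with metric $e^{2\sigma}$ times the round one, and let $\sigma_*=\max|\sigma|$. The gradient energy $Q=\int|D\psi|^2$ differs from its round value $Q_0$ only through a shift of the spin connection by the rotated gradient of $\sigma$.

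Let $j=\operatorname{Im}(\psi^*D\psi)$, evaluated on the round sphere, where $|dj|\le|D\psi|^2+n|\psi|^2$. Dropping the positive term quadratic in $\nabla\sigma$ and integrating by parts gives

$$
Q\ge Q_0-2n\left|\int\sigma\,dj\right|\ge(1-4n\sigma_*)\,Q_0 .
$$

Thus $\lambda_0\ge n(1-4n\sigma_*)e^{-2\sigma_*}$. By the De Lellis–Müller estimate,

$$
\lambda_0\ge n-m_1\sqrt{B-8\pi},
$$

with $m_1$ depending only on $n$. Because $\lambda_0\ge0$, this holds for all surfaces of genus zero once $m_1$ is large enough.

Next, $\int|\psi|^4\ge(\int|\psi|^2)^2/4\pi$, so Eq. (3.2) gives $\mathcal E-8\pi^2y\tau^2\ge B-8\pi^2y(\tau-\lambda_0)_+^2$. Also $(\tau-\lambda_0)_+^2\le2(\tau-n)_+^2+2m_1^2(B-8\pi)$. Consequently

$$
E_0-8\pi^2y\tau^2\ge8\pi-16\pi^2y(\tau-n)_+^2\qquad\text{for }y\le y_0\equiv(4\pi m_1)^{-2}. \tag{5.16}
$$

In particular, for $y\le y_0$ and $\tau\le n$, the round disordered sphere is optimal among all configurations of genus zero.

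## VI. The Energy of a Torus

### A. Axisymmetric Torus

On a circular torus of aspect ratio $\alpha$, take $|v|=1$ with the field aligned along the coordinate circles. Let $p=\sqrt{\alpha^2-1}$. Then $B=2\pi^2\alpha^2/p$ [3], and

$$
\int|\omega|^2=2\pi\int_0^{2\pi}\frac{\sin^2\theta\,d\theta}{\alpha-\cos\theta}=4\pi^2(\alpha-p)\le\frac{2\pi^2}p .
$$

Hence $\mathcal E\le2\pi^2[p+(1+k/2)/p]$. Optimizing over $p$, and using the Marques–Neves theorem for the lower bound, gives

$$
4\pi^2\le E_1\le4\pi^2\sqrt{1+k/2}\qquad(\tau>0). \tag{6.1}
$$

### B. Sphere with an Infinitesimal Handle

Take any configuration of genus zero, at any $\tau$. Multiply $\psi$ by a smooth cutoff which vanishes within a distance $h^2$ of some point, and rises logarithmically to one at distance $h$. The Dirichlet integral of the cutoff is $O(1/|\ln h|)$, so the change in $\mathcal E$ tends to zero with $h$.

A handle can now be inserted where $\psi=0$, by the connected-sum construction familiar from the Willmore problem [16]. First flatten a much smaller disc, at arbitrarily small cost in $B$. Next invert a Clifford torus about one of its own points. The result has one planar end, $\int K=-4\pi$ and $B=4\pi^2-8\pi$.

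At large distance $x$, this end is a graph whose $i$th derivatives are $O(x^{-i})$. Making it exactly flat beyond $x$ therefore costs $O(x^{-2})$. Shrink this surface, glue it into the flat disc, and extend $\psi$ by zero. The change of area is arbitrarily small and is removed by rescaling. Therefore

$$
E_1\le E_0+4\pi^2-8\pi\qquad\text{for all }\tau,\ y,\ n. \tag{6.2}
$$

### C. Non-Axisymmetric Torus

A handle of finite size can do strictly better. Project the Clifford torus $(\cos\theta,\sin\theta,\cos\phi,\sin\phi)/\sqrt2$ stereographically from the point $\sqrt2\,(a_1,0,a_2,0)$ of the three-sphere. The image has $B=4\pi^2$ and, up to scale, the metric

$$
f^{-2}(d\theta^2+d\phi^2),\qquad f=1-a_1\cos\theta-a_2\cos\phi,\qquad a_1^2+a_2^2=\tfrac12 .
$$

The axisymmetric torus has $a_2=0$. Write $2a_{1,2}=1-\delta\pm\eta$, so that $\eta^2=2\delta-\delta^2$. As $\delta\to0$, the surface becomes a round sphere with a vanishing handle.

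For $|\theta|,|\phi|<\pi$, introduce $X_1=2\sqrt{a_1}\sin\frac\theta2$ and $X_2=2\sqrt{a_2}\sin\frac\phi2$, and let $X^2=X_1^2+X_2^2$. Then $f=\delta+\frac12X^2$. The curvature $K=f^2(\partial_\theta^2+\partial_\phi^2)\ln f$ is exactly

$$
\begin{aligned}K&=-\tfrac12(2a_1\cos\theta-1)(2a_2\cos\phi-1)\\&=\delta-\delta f-\tfrac12\eta(X_1^2-X_2^2)-\tfrac12X_1^2X_2^2 .\end{aligned} \tag{6.3}
$$

For $X\le1$,

$$
d\theta\,d\phi=2\left[1+\tfrac14X^2+O(\delta+\eta X^2+X^4)\right]d^2X .
$$

The region $X>1$ has bounded area. Hence the total area $\mathcal A_\delta$ satisfies

$$
\frac{\mathcal A_\delta}{4\pi}=\frac1\delta+\frac12\ln\frac1\delta+O(1). \tag{6.4}
$$

Let $z=\theta+i\phi$, and write $\psi=f^{-n}\Psi$ in the coordinate frame. With the appropriate orientation, $(D_\theta+iD_\phi)\psi=2f^{-n}\partial_{\bar z}\Psi$. Integration by parts gives the usual Landau level identity

$$
\int|D\psi|^2=n\int K|\psi|^2+4\int f^{-2n}|\partial_{\bar z}\Psi|^2\,d\theta\,d\phi . \tag{6.5}
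$$

Choose $\Psi=\zeta(X)\,z^{2n-1}$, where $\zeta$ is a fixed smooth cutoff, equal to one for $X\le\frac12$ and zero for $X\ge1$. In the spherical limit, this state has one defect at the handle and the other $2n-1$ at the opposite pole. The last term of Eq. (6.5) is $O(1)$, since it is supported where $f\ge\frac18$.

We have $|z|^2=2X^2[1+O(\eta+X^2)]$. The probability weight of the state, before normalization, is therefore

$$
d\mu\equiv|\psi|^2d\mathcal A=4^n\zeta^2X^{4n-2}\left(\delta+\tfrac12X^2\right)^{-2n-2}\left[1+O(\eta+X^2)\right]d^2X .
$$

Four integrals are needed:

$$
\begin{aligned}
\int d\mu&=\frac{16^n\pi}{2n(2n+1)\,\delta^2}\,[1+O(\eta)],\\
\delta\int f\,d\mu&=O(1),\\
\eta\int(X_1^2-X_2^2)\,d\mu&=O\!\left(\frac{\eta^2}\delta+\eta\ln\frac1\delta\right)=O(1),\\
\int X_1^2X_2^2\,d\mu&=\frac{16^n\pi}2\ln\frac1\delta+O(1).
\end{aligned}
$$

The first is a beta integral, and the second follows by scaling $X$ with $\sqrt\delta$. In the third, the leading term vanishes on angular integration. In the fourth, the angular average of $X_1^2X_2^2$ is $X^4/8$, which leaves $\int dX/X$ between $\sqrt\delta$ and $1$.

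By Eqs. (6.3) and (6.5), the Rayleigh quotient is

$$
n\delta\left[1-\tfrac12n(2n+1)\,\delta\ln\frac1\delta+O(\delta)\right].
$$

Multiplying by Eq. (6.4), to rescale the area to $4\pi$, gives

$$
\lambda_0\le n-\tfrac12n(n+1)(2n-1)\,\delta\ln\frac1\delta+O(\delta). \tag{6.6}
$$

*For every $n$, all these tori with sufficiently small handles have $\lambda_0<n$.*

Fix one of them, with eigenvalue $\lambda_*<n$. Taking $\psi$ to be the optimal multiple of its lowest eigenfunction gives

$$
E_1-8\pi^2y\tau^2\le4\pi^2-m_2\,y\,(\tau-\lambda_*)_+^2, \tag{6.7}
$$

where $m_2>0$ depends only on $n$ and the chosen torus.

## VII. The Phase Diagrams

The bounds can now be inserted in Eq. (3.3).

**1. The boundary in the ordered regime.** Equations (5.15) and (6.1) give the principal result. *For every $n$ and $k_{\max}$, uniformly for $\tau\ge1$ and $0<k\le k_{\max}$,*

$$
\boxed{\ \bar\kappa_c=\pi-2-\frac{\Lambda_n(k)}{8\pi}\ln\tau+O(k)\ } \tag{7.1}
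$$

This is Eq. (1.1). For a given material with $\bar\kappa<\pi-2$, define

$$
R_c=\xi\exp\left[\frac{4\pi(\pi-2-\bar\kappa)}{\Lambda_n(k)}\right]. \tag{7.2}
$$

Since $k/\Lambda$ is bounded for $k\le k_{\max}$, there is a factor $m_3$, depending only on $n$ and $k_{\max}$, with the following property. Spheres are favoured over tori for $\xi\le R<R_c/m_3$, and tori over spheres for $R>m_3R_c$. So orientational order makes a sufficiently large vesicle toroidal, however negative $\kappa_G$ may be and however the sphere deforms.

For $k\le k_n$, the coefficient $\Lambda=2\pi k/n$ is that of a rigid surface [2,8], and deformation affects only the bounded term. For $k>k_n$ it is strictly smaller, and for $n\ge2$ it saturates as $k\to\infty$ (see the appendix). A calculation restricted to round spheres then gives the wrong exponent in Eq. (7.2).

**2. An explicit criterion.** Equations (5.14) and (6.1) give, *for all $k,\tau>0$,*

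$$
\bar\kappa_c\le\pi\sqrt{1+k/2}-1-\frac\Lambda{8\pi}\ln\frac\tau{120\,n^2(8+\Lambda)} . \tag{7.3}
$$

For $n=1$ this also controls cooling at fixed $y$. There $k=8\pi y\tau$ and $\Lambda=4\pi\sqrt{k-1}$ for large $\tau$, so $\bar\kappa_c\le-\sqrt k\,[\frac14\ln\tau-O(1)]\to-\infty$.

Higher genera do not intervene at the transition of large vesicles. For $G\ge2$ and $\bar\kappa<0$, we have $E_G+4\pi(1-G)\bar\kappa\ge4\pi^2+4\pi|\bar\kappa|$. By Eq. (6.1), this exceeds $E_1$ whenever

$$
\bar\kappa<-\pi\left(\sqrt{1+k/2}-1\right).
$$

At fixed $k$, this condition holds on the boundary (7.1) once $\tau$ is large.

**3. There are no closed regions of spheres above $\pi-2$.** Equation (6.2) states that

$$
\bar\kappa_c\le\pi-2\qquad\text{for all }\tau,\ y,\ n. \tag{7.4}
$$

The diagrams of Ref. [3] contain closed transition lines for $\bar\kappa>\pi-2$, with spheres inside them. Those spheres are not ground states, because each can lower its free energy by acquiring a small handle. The closed lines arise from comparing spheres only with axisymmetric tori.

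**4. Tori order first.** Combine Eqs. (5.16) and (6.7). Since $\lambda_*<n$, there are positive numbers $\tau_0$ and $m_4$, depending only on $n$, such that

$$
\bar\kappa_c\le\pi-2-m_4\,y\qquad\text{for }|\tau-n|\le\tau_0,\ y\le y_0 . \tag{7.5}
$$

For $n=1,2,4$, Evans found numerically that the eigenvalue of the axisymmetric Clifford torus lies above the spherical value. His separatrix $\bar\kappa=\pi-2$ consequently has a vertical limb at $\tau=n$. Equation (7.5) excludes that limb for $y\le y_0$, since ordered tori are strictly favoured on both sides of it.

Given those numerical values, Eq. (6.6) also shows that the lowest eigenvalue in the conformal family lies below that of both its axisymmetric and its spherical ends. The variational search in Ref. [3] did not detect such states.

## VIII. Validity of the Results

All the statements above concern infima of the functional (3.1). Trial shapes and fields enter only the upper bounds. The lower bounds hold for every smooth configuration, and the existence of a minimizing vesicle is never assumed.

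The physical approximation that remains is mean-field theory. Thermal undulations renormalize $k$ at long wavelengths and may drive it into the unbuckled range [7]. They are not included here, nor are the barriers to a change of topology.

Within the model, the $O(k)$ term in Eq. (7.1) has been bounded but not evaluated, and the optimal toroidal shape has not been identified. Equation (7.1) is not asserted uniformly as $k\to\infty$. In that limit Eqs. (7.3) and (7.4) remain valid, but for $n\ge2$ they do not decide which topology prevails when $\bar\kappa<\pi-2$.

## IX. Conclusion

Up to a term bounded independently of its size, the least energy of an ordered vesicle of genus zero is that of $2n$ elementary defects, each on its optimal cone. This fixes the size at which tori replace spheres to within a bounded factor, with no assumption about shape or field. Near the ordering transition, tori with small handles remove both the closed spherical regions and, for stiff membranes, the vertical separatrix of the earlier diagrams.

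## Appendix: Table of Coefficients

The table gives the buckling threshold and two values of the coefficient in Eq. (7.1). For $n\ge2$, Eq. (5.3) tends to $2\pi(2n-1)/(n-1)$ as $k\to\infty$.

| $n$ | $k_n$ | $\Lambda_n(k_n)$ | $\Lambda_n$ as $k\to\infty$ |
|---|---|---|---|
| 1 | $2$ | $4\pi$ | $\sim4\pi\sqrt k$ |
| 2 | $8/3$ | $8\pi/3$ | $6\pi$ |
| 4 | $32/7$ | $16\pi/7$ | $14\pi/3$ |
| 6 | $72/11$ | $24\pi/11$ | $22\pi/5$ |
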